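# Partial orders on Ekedahl–Oort strata and on finite group schemes killed by $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal A_g$ be the moduli space of principally polarized abelian varieties in characteristic $p$. Its Ekedahl–Oort strata are indexed by the isomorphism class of the $p$-torsion. We show that the stratum of $G'$ lies in the closure of the stratum of $G$ if and only if $\dim\underline{\mathrm{Hom}}(G,H)\le\dim\underline{\mathrm{Hom}}(G',H)$ for every finite commutative group scheme $H$ killed by $p$. These inequalities can be checked in $O(g^4)$ steps. More generally, we determine the degeneration order on all finite Dieudonné modules killed by $p$. We also decide the closure relation on the zip strata of any reductive group in polynomial time.

## Introduction

### 0.1. The closure problem

Let $k$ be an algebraically closed field of characteristic $p>0$. Kraft [Kr] classified the finite commutative group schemes over $k$ that are killed by $p$. The classification does not say which of them specialize to which. This is the problem we solve.

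The main examples are the $p$-torsion subgroups of abelian varieties. Oort [Oo] used them to divide $\mathcal A_g$ into strata $S_\psi$, indexed by *final sequences* $\psi:\{0,\dots,2g\}\to\{0,\dots,g\}$. The closure of a stratum is a union of strata. The termwise inequality $\psi'\le\psi$ implies $S_{\psi'}\subset\overline{S_\psi}$, but the converse is false [Oo, §14].

Wedhorn [We] expressed the closure relation through a partial order on the Weyl group, of the kind studied by He [He1]. This was extended to other groups in [PWZ] and [VW]. The criterion asks whether one of $g!$ twisted conjugates of an element lies below a second element in the Bruhat order. It is therefore a search, and does not compare invariants of the two group schemes. For group schemes that are not truncated Barsotti–Tate groups, we know of no earlier criterion.

Our invariants are computed as follows. Let $u$ be a word in the letters $F,V$. Start with $a=0$ and read $u$ from left to right. The letter $V$ replaces $a$ by $g+a-\psi(a)$. The letter $F$ scores $a-\psi(a)$ and replaces $a$ by $\psi(a)$. Let $K_u(\psi)$ be the total score.

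**Theorem 0.1.** *Let $G,G'$ be the $p$-torsion group schemes of the strata $S_\psi,S_{\psi'}$ of $\mathcal A_g$. The following are equivalent.*

1. $S_{\psi'}\subset\overline{S_\psi}$.
2. $\dim\underline{\mathrm{Hom}}(G,H)\le\dim\underline{\mathrm{Hom}}(G',H)$ *for every finite commutative group scheme $H$ killed by $p$.*
3. $K_u(\psi)\le K_u(\psi')$ *for every word $u$ of length at most $2g^2-g+1$.*

*Condition (3) can be decided in $O(g^4)$ arithmetic operations.*

In particular, the closure relation does not depend on the polarization. Theorem 1.1 gives the corresponding result for arbitrary finite commutative group schemes killed by $p$. For other reductive groups we give an algorithm (Theorem 7.2), but not a criterion by homomorphisms.

### 0.2. A similar phenomenon for modules over algebras

For modules over a finite-dimensional algebra, degeneration implies inequalities between dimensions of Hom spaces [Ri]. The converse holds for representation-finite algebras [Zw] and for tame quivers [Bo]. It fails in general, by an example of Carlson recorded in [Ri].

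The linear analogue of our problem concerns $k[x,y]/(xy)$, whose modules were classified by Gelfand and Ponomarev [GP]. The positive results just quoted do not apply to this algebra. Schröer [Sc] determined the irreducible components of its varieties of nilpotent modules. For gentle algebras, Marquardt [Ma] gave necessary conditions for degeneration in terms of Hom spaces, and sufficient conditions in terms of moves on strings and bands. Our proof shows that the two orders coincide on direct sums of string modules over $k[x,y]/(xy)$ (Corollary 5.2).

### 0.3. Difference between the linear and semilinear cases

In the linear case, band modules carry continuous parameters. In the semilinear case these disappear, and we obtain a statement about all orbits.

On the other hand, semilinear Hom spaces are algebraic groups whose dimension does not detect étale summands. Finite test objects suffice for Theorem 0.1, but in general we also need infinite-dimensional ones (Example 4.2).

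### 0.4. The strategy

We start from an idea of Adams, He and Nie [AHN]. They study an order on conjugacy classes of a Weyl group which, like Wedhorn's, is defined by the existence of a representative below a given element. They remove the quantifier by means of the rank numbers that describe the Bruhat order. A few of these numbers satisfy a bound valid on the whole class, and those bounds already determine the order.

Here the bounds are the invariants $K_u$, each of which is built from rank numbers along a walk. In [AHN] the classes are indexed by partitions, and sufficiency of the bounds is checked on explicit representatives. In our situation the representative depends on both group schemes and has to be constructed.

Section 2 computes the invariants. Section 3 shows that a suitable permutation of a basis produces a degeneration. Section 5 contains the main step: the largest differences between the invariants of two modules *are the rank numbers of a permutation*, and this permutation has the required property. Its uniqueness gives the polarized case in Section 6.

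The sorting argument in Section 5 is a form of the $0$-Hecke action (see [He2]). Its relation with min-plus products of rank matrices appears in work of Tiskin [Ti] and Pflueger [Pf].

## 1. Main result

### 1.1. Preliminaries

Let $\mathbb D$ be the ring generated by $k$, $F$ and $V$, with relations
$$F\lambda=\lambda^pF,\qquad \lambda V=V\lambda^p,\qquad FV=VF=0 .$$
A *module* is a left $\mathbb D$-module. It is *finite* if it is finite-dimensional over $k$. The contravariant Dieudonné functor $G\mapsto M(G)$ identifies finite commutative group schemes killed by $p$ with finite modules. A finite module is a $BT_1$ if $\ker F=\operatorname{im}V$.

Let $\sigma$ be the Frobenius map of $k^n$. The module structures on $k^n$ are $F=A\sigma$, $V=\sigma^{-1}C$, where $(A,C)$ lies in
$$\mathcal V_n=\{(A,C)\in \mathrm{Mat}_n(k)^2 : AC=CA=0\}.$$
The group $GL_n$ acts by change of basis. We write $\mathcal O_M$ for the orbit of $M$.

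Let $X$ be a finitely presented module with $r$ generators. Then $\mathrm{Hom}(X,M)\subset M^r$ is defined by additive equations. After raising them to a power of $p$, these are polynomial in the unknowns and in $(A,C)$. So $\mathrm{Hom}(X,M)$ is a closed subgroup of $M^r$, and its dimension $[X,M]$ is upper semicontinuous on $\mathcal V_n$. Different presentations give homeomorphic groups.

Dieudonné theory applies over every algebraically closed extension of $k$. Hence $[M(H),M(G)]=\dim\underline{\mathrm{Hom}}(G,H)$; compare [GV].

For a word $u=u_1\cdots u_t$ in $F,V$, let $X_u$ be the module with generators $m_0,\dots,m_t$ and relations
$$m_i=Fm_{i-1}\ \text{ if }u_i=F,\qquad m_{i-1}=Vm_i\ \text{ if }u_i=V .$$
The four *test modules* of $u$ are
$$X_u,\qquad X_u/\mathbb Dm_0,\qquad X_u/\mathbb Dm_t,\qquad Y_u=X_u/(\mathbb Dm_0+\mathbb Dm_t).$$
The module $Y_u$ is spanned by $m_1,\dots,m_{t-1}$, so it is finite.

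### 1.2. Partial orders

For modules $M,M'$ of dimension $n$, write $M'\preceq M$ if $\mathcal O_{M'}\subset\overline{\mathcal O_M}$. By Dieudonné theory over perfect valuation rings [Be], this is the specialization relation between the corresponding group schemes.

**Theorem 1.1.** *Let $M,M'$ be modules of dimension $n$. The following are equivalent.*

1. $M'\preceq M$.
2. $[X,M]\le[X,M']$ *for every finitely presented module $X$.*
3. $[X,M]\le[X,M']$ *for the test modules of all words of length at most $\binom n2+1$.*

*If $M$ and $M'$ are $BT_1$'s on which $F$ has the same rank, then the modules $Y_u$ suffice in (3).*

### 1.3. Reduction and consequences

Semicontinuity gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is trivial. The last assertion is Lemma 2.5. It remains to prove (3)$\Rightarrow$(1), which we do in Section 5.

Since $[X,-]$ is additive, the theorem has the following consequence.

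**Corollary 1.2.** *If $M'\oplus L\preceq M\oplus L$ for some finite module $L$, or if $M'^{\oplus r}\preceq M^{\oplus r}$ for some $r\ge1$, then $M'\preceq M$.*

By Theorem 0.1, the same two statements hold for the strata of products of principally polarized abelian varieties.

## 2. Finite Dieudonné modules

### 2.1. Classification

A *graph* will be a finite directed graph with arrows labelled $F$ or $V$, in which each vertex has at most one incoming and at most one outgoing arrow. Its components are paths and cycles.

A graph defines a module with basis $(e_i)$ indexed by its vertices. An $F$-arrow $i\to j$ means $Fe_i=e_j$. A $V$-arrow $i\to j$ means $Ve_j=e_i$. All other values of $F$ and $V$ on the basis are zero. A cycle is *primitive* if its label is not a proper power.

**Theorem 2.1** ([GP], [Kr]). *Every finite module is isomorphic to the module of a graph whose cycles are primitive.*

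For a subspace $N\subset M$ and a word $u$, define $u(N)$ by reading $u$ from left to right, taking the image at each $F$ and the inverse image at each $V$.

**Lemma 2.2.** *The numbers $\dim u(0)$ and $\dim u(M)$, for all words $u$, determine a finite module $M$ up to isomorphism.*

*Proof.* Choose a graph as in Theorem 2.1. By induction on the length of $u$, the subspaces $u(0)\subset u(M)$ are spanned by basis vectors. The basis vectors in $u(M)$ but not in $u(0)$ are the endpoints of the walks labelled $u$. So the number $\nu(u)$ of such walks is determined.

The number of path components labelled $u$ is
$$\nu(u)-\sum_x\nu(xu)-\sum_y\nu(uy)+\sum_{x,y}\nu(xuy),$$
where $x,y\in\{F,V\}$. If $u$ is primitive, the number of cycles labelled $u$ is $\nu(u^r)$ for large $r$. ∎

### 2.2. Standard form

Let $\xi\in\{F,\circ,V\}^n$. Let $P_1<\dots<P_c$ be the positions of $F$ in $\xi$, and let $Q_1<\dots<Q_d$ be the positions of $V$. Define $M(\xi)$ by the graph on $\{1,\dots,n\}$ with
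$$F\text{-arrows }P_j\to j,\qquad V\text{-arrows }Q_j\to n-d+j .$$

**Lemma 2.3.** *Every finite module is isomorphic to some $M(\xi)$.*

*Proof.* Choose a graph as in Theorem 2.1. The *past* of a vertex is the sequence of labels met on walking backwards from it, continued by $\circ\circ\cdots$ if the walk ends. Distinct vertices of one component have distinct pasts.

Order the vertices lexicographically by their pasts, with $F<\circ<V$. Break ties by a fixed ordering of the components. The targets of $F$-arrows then come first and the targets of $V$-arrows last. Arrows with a given label preserve the order. ∎

For $0\le a\le n$, put $N_a=\langle e_1,\dots,e_a\rangle$ and
$$\psi(a)=|\{j:P_j\le a\}|,\qquad \chi(a)=n-d+|\{j:Q_j\le a\}|,\qquad \kappa(a)=a-\psi(a).$$
In $M(\xi)$ we have
$$F(N_a)=N_{\psi(a)},\qquad V^{-1}(N_a)=N_{\chi(a)},\tag{2.1}$$
and $\dim(N_a\cap\ker F)=\kappa(a)$.

### 2.3. The invariants

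Let $u$ be a word of length $t$ and let $0\le a\le n$. Put $a_0=a$. Put $a_i=\psi(a_{i-1})$ if $u_i=F$, and $a_i=\chi(a_{i-1})$ if $u_i=V$. Define
$$K_u(a)=\sum_{i:\,u_i=F}\kappa(a_{i-1}),\qquad E_u(a)=a_t .$$

**Lemma 2.4.** *For $M=M(\xi)$,*
$$[Y_u,M]=K_u(0),\qquad [X_u/\mathbb Dm_0,M]=K_u(0)+E_u(0),$$
$$[X_u/\mathbb Dm_t,M]=K_u(n),\qquad [X_u,M]=K_u(n)+E_u(n).$$

*Proof.* Let $a\in\{0,n\}$. Let $Z_i$ be the group of tuples $(m_0,\dots,m_i)$ in $M$ that satisfy $m_0\in N_a$ and the first $i$ relations. By (2.1), the last coordinate $Z_i\to M$ has image $N_{a_i}$.

If $u_i=V$, its kernel is the kernel of $Z_{i-1}\to M$. If $u_i=F$, its kernel is the inverse image of $N_{a_{i-1}}\cap\ker F$ in $Z_{i-1}$. So the kernel of $Z_t\to M$ has dimension $K_u(a)$, and the image has dimension $E_u(a)$. ∎

**Lemma 2.5.** *For $BT_1$'s with given $n$ and $c$, each of the four numbers in Lemma 2.4 is either constant or equal to a constant plus $K_{u'}(0)$. Here $u'$ depends only on $u$ and on the type of test module, and is no longer than $u$.*

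*Proof.* For a $BT_1$ the word $\xi$ contains no $\circ$, so $\chi=c+\kappa$.

If $u$ is a power of $V$, then $K_u(n)=0$ and $E_u(n)=n$. If $u=V^jFu'$, then $K_u(n)=d+K_{Vu'}(0)$ and $E_u(n)=E_{Vu'}(0)$. This reduces us to the starting point $0$.

The sum $K_u(0)+E_u(0)$ is unchanged on deleting a final $F$, and it vanishes for the empty word. For $u=u'V$ it equals $c+K_{u'F}(0)$. ∎

## 3. Degenerations from the Bruhat order

For $w\in S_n$ and $0\le a,b\le n$, define the rank number
$$w[a,b]=|\{i\le a: w(i)>b\}|.$$
Then $v\le w$ in the Bruhat order if and only if $v[a,b]\le w[a,b]$ for all $a,b$ [BB, Theorem 2.1.5]. Let $B\subset GL_n$ be the group of upper triangular matrices. Recall that $v\le w$ if and only if $v\in\overline{BwB}$.

Fix $M=M(\xi)$ and $M'=M(\xi')$ of dimension $n$. Primes will denote the data attached to $\xi'$. We call $y\in S_n$ *compatible* if:

- for each $F$-arrow $i\to j$ of $M'$, we have $y(j)\le c$ and $y(i)\ge P_{y(j)}$;
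- for each $V$-arrow $i\to j$ of $M'$, we have $y(j)>n-d$ and $y(i)\le Q_{y(j)-n+d}$.

**Proposition 3.1.** *If a compatible permutation exists, then $M'\preceq M$.*

*Proof.* Renumber the vertices of $M'$ by $y$. Let $J_F\subset[1,c]$ and $J_V\subset[n-d+1,n]$ be the sets of targets of its $F$-arrows and $V$-arrows. They have $c'$ and $d'$ elements respectively.

The group $B\times B$ acts on $\mathcal V_n$ by
$$(F,V)\mapsto(b_1Fb_2^{-1},\,b_2Vb_1^{-1}).$$
This action preserves (2.1). By Lemma 2.2, the $B\times B$-orbit $\Omega$ of $M$ is contained in $\mathcal O_M$. We shall prove that $M'\in\overline\Omega$.

Let $M^\flat$ be obtained from $M$ by deleting the arrows whose targets are outside $J_F\cup J_V$. Then $M^\flat\in\overline\Omega$. Indeed, take $b_2=1$ and take $b_1$ diagonal, with entry $z$ at the targets of deleted $F$-arrows, $z^{-1}$ at the targets of deleted $V$-arrows, and $1$ elsewhere. Now let $z\to0$.

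Let $\alpha$ be the matrix sending the last $c'$ basis vectors, in order, to $(e_j)_{j\in J_F}$. Let $\beta$ send $(e_j)_{j\in J_V}$, in order, to the first $d'$ basis vectors. Both matrices kill the remaining basis vectors. Then $\alpha\beta=\beta\alpha=0$, so we have a morphism
$$GL_n\to\mathcal V_n,\qquad h\mapsto M_h=(\alpha h,\,h^{-1}\beta).$$

For $b\in B$ there is $b_1\in B$ with $\alpha b=b_1\alpha$ and $b^{-1}\beta=\beta b_1^{-1}$. To obtain it, place the lower right $c'\times c'$ block of $b$ at the indices $J_F$, the upper left $d'\times d'$ block at the indices $J_V$, and the identity elsewhere. Right multiplication of $h$ by $B$ is absorbed by $b_2$. Hence the morphism sends $BhB$ into the $B\times B$-orbit of $M_h$.

There are permutations $w,v$ with $M^\flat=M_w$ and $M'=M_v$. For $l\le d'$, the numbers $w^{-1}(l)$ and $v^{-1}(l)$ are the sources, in $M^\flat$ and in $M'$, of the arrow ending at the $l$-th element of $J_V$. The values $l>n-c'$ correspond in the same way to $J_F$. On the remaining positions we take $w$ decreasing and $v$ arbitrary. Compatibility gives
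$$v^{-1}(l)\le w^{-1}(l)\quad(l\le d'),\qquad v^{-1}(l)\ge w^{-1}(l)\quad(l>n-c').$$
Therefore $v[a,b]\le w[a,b]$ whenever $b\le d'$ or $b\ge n-c'$.

For $d'<b<n-c'$, every permutation $x$ satisfies
$$x[a,b]\le\min\bigl(x[a,d'],\ x[a,n-c']+n-c'-b\bigr).$$
Equality holds for $x=w$, since $w$ is decreasing on the remaining positions. Thus $v[a,b]\le w[a,b]$ in this range too, and $v\le w$.

It follows that $M_v$ lies in the closure of the $B\times B$-orbit of $M_w$. This closure is contained in $\overline\Omega$. ∎

## 4. Examples

### 4.1. Nilpotent Frobenius

Suppose that $V=0$ and $F$ is nilpotent on both modules. Then $\chi$ is constant, equal to $n$. Each invariant is a sum of numbers $\dim\ker F^t$. Theorem 1.1 gives the dominance order on Jordan types, as for unipotent classes of $GL_n$.

### 4.2. Infinite test modules are needed

Let $k_0$ be the one-dimensional module with $F=V=0$. Let $k_1$ be the one with $F=\sigma$ and $V=0$. Put $M=k_0\oplus k_1$, and let $M'$ be two-dimensional with $F=0$ and $V\ne0$.

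For finite $X$, the group $\mathrm{Hom}(X,k_1)$ is finite. As $k_0\subset M'$, we get $[X,M]\le[X,M']$. Nevertheless $M'\not\preceq M$, because $V$ vanishes on $M$.

### 4.3. A closure relation in $\mathcal A_5$

A final sequence is determined by its values at $1,\dots,g$. Consider the following two strata.

| | values at $1,\dots,5$ | word | positions of $F$ | positions of $V$ |
|---|---|---|---|---|
| $\psi$ | $0,0,1,2,2$ | $VVFFVFVVFF$ | $3,4,6,9,10$ | $1,2,5,7,8$ |
| $\psi'$ | $0,1,1,1,1$ | $VFVVVFFFVF$ | $2,6,7,8,10$ | $1,3,4,5,9$ |

The sequences are not comparable termwise. However, $y=(2\,3)(8\,9)$ is compatible. The inequalities for the $F$-arrows are
$$3\ge3,\quad 6\ge6,\quad 7\ge4,\quad 9\ge9,\quad 10\ge10,$$
and those for the $V$-arrows are
$$1\le1,\quad 2\le2,\quad 4\le7,\quad 5\le5,\quad 8\le8.$$
Hence $S_{\psi'}\subset\overline{S_\psi}$.

### 4.4. An obstruction in $\mathcal A_6$

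Take $\psi=(0,0,1,2,2,2)$ and $\psi'=(0,1,1,1,1,2)$. The two strata have the same $p$-rank and $a$-number, and have dimensions $7$ and $6$. For $u=VFF$ we find $K_u(\psi)=6$ and $K_u(\psi')=5$. So $S_{\psi'}\not\subset\overline{S_\psi}$.

## 5. Proof of the main theorem

For $y\in S_n$ and $0\le a,b\le n$, put
$$\delta_y(a,b)=|\{i>b:y(i)\le a\}|,\qquad \delta^*_y(a,b)=|\{i\le b:y(i)>a\}|.$$
Then $\delta_y(a,b)=\delta_y^*(a,b)+a-b$. Since $\delta_y(a,b)=y^{-1}[a,b]$, the function $\delta_y$ determines $y$. Moreover, $y\le y'$ if and only if $\delta_y\le\delta_{y'}$.

### 5.1. A permutation with prescribed rank numbers

Let $I_F,I_V$ be disjoint subsets of $[1,n]$, and let $\tau:I_F\sqcup I_V\to[1,n]$ be injective. We say that $y$ is *$\tau$-bounded* if $y\ge\tau$ on $I_F$ and $y\le\tau$ on $I_V$. Any such $y$ satisfies $\delta_y\ge L$, where
$$L(a,b)=\max\Bigl(|\{i\in I_V:i>b,\ \tau(i)\le a\}|,\ \ a-b+|\{i\in I_F:i\le b,\ \tau(i)>a\}|\Bigr).$$
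One permutation attains all these bounds at once.

**Lemma 5.1.** *There is a $\tau$-bounded $y\in S_n$ with $\delta_y=L$.*

*Proof.* It suffices to obtain $\delta_y\le L$. Label a position $x\in[1,n]$ by $F$ if $x\in\tau(I_F)$, by $V$ if $x\in\tau(I_V)$, and by $\circ$ otherwise. We use induction on the number of inversions of this sequence of labels, for the order $V<\circ<F$.

Suppose that the sequence is $V^e\circ^sF^{n-e-s}$. Let $y$ equal $\tau$ on $I_F\cup I_V$, and let it be increasing on the other indices, which we call free.

- If $a\le e$, then $\delta_y(a,b)$ equals the first term of $L$.
- If $a\ge e+s$, it equals the second term.
- Let $e<a<e+s$. Since $y$ is increasing on free indices, either no free $i>b$ has $y(i)\le a$, or no free $i\le b$ has $y(i)>a$. Then $\delta_y(a,b)$ equals the first or the second term respectively.

Now suppose that the labels at $x,x+1$ are out of order. Then $x$ is not labelled $V$ and $x+1$ is not labelled $F$. Let $s_x$ be the transposition $(x\ \,x+1)$, and apply the induction hypothesis to $s_x\tau$. We obtain a permutation $y^-$.

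The bounds $s_x\tau$ are at least as strong as the bounds $\tau$, so $y^-$ is $\tau$-bounded. So is $s_xy^-$, since a violation would require an upper bound equal to $x$ or a lower bound equal to $x+1$. Choose $y\in\{y^-,s_xy^-\}$ with $y^{-1}(x)<y^{-1}(x+1)$.

For $a\ne x$, composition with $s_x$ changes neither $\delta(a,b)$ nor $L(a,b)$. Thus $\delta_y(a,b)=L(a,b)$. For $a=x$, the choice of $y$ gives
$$\delta_y(x,b)=\max\bigl(\delta_y(x-1,b),\ \delta_y(x+1,b)-1\bigr).$$
Since $\tau$ is injective, each term of $L(a,b)$ increases by $0$ or $1$ when $a$ increases by $1$. Hence the right side is at most $L(x,b)$. ∎

### 5.2. The iteration

Let $M=M(\xi)$ and $M'=M(\xi')$. We say that $y\in S_n$ is *in range* if $y(j)\le c$ for $j\le c'$ and $y(j)>n-d$ for $j>n-d'$. Equivalently,
$$\delta^*_y(c,c')=0,\qquad \delta_y(n-d,n-d')=0.\tag{5.1}$$

For such $y$, let $I_F$ and $I_V$ be the sets of sources of the $F$-arrows and $V$-arrows of $M'$. For an arrow $i\to j$, put
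$$\tau(i)=\begin{cases}P_{y(j)}&\text{for an $F$-arrow},\\ Q_{y(j)-n+d}&\text{for a $V$-arrow}.\end{cases}$$
This map is injective. Let $y^+$ be the permutation given by Lemma 5.1. By construction, if $y^+=y$ then $y$ is compatible.

For a $V$-arrow $i\to j$, we have $i>b$ if and only if $j>\chi'(b)$. Also $\tau(i)\le a$ if and only if $y(j)\le\chi(a)$. For an $F$-arrow, $i\le b$ if and only if $j\le\psi'(b)$, and $\tau(i)>a$ if and only if $y(j)>\psi(a)$. Therefore
$$\delta_{y^+}(a,b)=\max\Bigl(\delta_y(\chi(a),\chi'(b)),\ \ a-b+\delta_y^*(\psi(a),\psi'(b))\Bigr).\tag{5.2}$$
The second term equals $\delta_y(\psi(a),\psi'(b))+\kappa(a)-\kappa'(b)$.

*Proof of Theorem 1.1.* Assume (3). By Lemma 2.3 we may take $M$ and $M'$ in standard form. Define $D_0(a,b)=\max(0,a-b)$ and
$$D_{r+1}(a,b)=\max\Bigl(D_r(\chi(a),\chi'(b)),\ \ D_r(\psi(a),\psi'(b))+\kappa(a)-\kappa'(b)\Bigr).\tag{5.3}$$
Separating words according to their first letter, we see that
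$$D_r(a,b)=\max_{|u|=r}\Bigl(K_u(a)-K'_u(b)+\max\bigl(0,\,E_u(a)-E'_u(b)\bigr)\Bigr).$$
By Lemma 2.4, condition (3) is thus equivalent to
$$D_r(0,0)\le0\quad\text{and}\quad D_r(n,n)\le 0\qquad\text{for all } r\le\tbinom n2+1.\tag{5.4}$$

Put $y_0=1$, so that $\delta_{y_0}=D_0$. Suppose that $\delta_{y_r}=D_r$ for some $r\le\binom n2$. By (5.3),
$$\delta_{y_r}(n-d,n-d')\le D_{r+1}(0,0),\qquad \delta^*_{y_r}(c,c')\le D_{r+1}(n,n).$$
Hence $y_r$ is in range, by (5.4) and (5.1). Put $y_{r+1}=y_r^+$. Then $\delta_{y_{r+1}}=D_{r+1}$ by (5.2).

We have $y_0\le y_1$, and the recursion (5.3) preserves inequalities. So
$$y_0\le y_1\le\dots\le y_{\binom n2+1}.$$
No element of $S_n$ has length greater than $\binom n2$, so $y_r=y_{r+1}$ for some $r$. This permutation is compatible, and Proposition 3.1 gives $M'\preceq M$. ∎

Each table $D_r$ has $(n+1)^2$ entries. Condition (5.4) can therefore be tested in $O(n^4)$ arithmetic operations. The computation yields either a compatible permutation or a word that obstructs the degeneration.

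### 5.3. The linear case

Let $k$ now have any characteristic. A *string module* over $k[F,V]/(FV)$, with $F,V$ commuting linear operators, is the module of a path.

**Corollary 5.2.** *Let $M,M'$ be direct sums of string modules of the same dimension $n$. Then $M$ degenerates to $M'$ if and only if $\dim\mathrm{Hom}(X,M)\le\dim\mathrm{Hom}(X,M')$ for every finite-dimensional $X$.*

*Proof.* Replace $\sigma$ by the identity throughout. In the classification [GP], each primitive cycle now carries an invertible matrix.

A summand of this kind makes $\dim u(M)-\dim u(0)$ positive for arbitrarily long words $u$. So a module with the same numbers $\dim u(0)$, $\dim u(M)$ as a sum of strings has no such summand. By the count in Lemma 2.2, it is isomorphic to that sum. This is the only case of Lemma 2.2 needed, and the other proofs are unchanged.

Finally, $F$ and $V$ are nilpotent. Hence $K_u(n)=K_{V^nu}(0)$ and $K_u(a)+E_u(a)=K_{uF^n}(a)$. The finite-dimensional modules $Y_u$ therefore supply all the inequalities. ∎

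## 6. Abelian varieties

Let $n=2g$ and $\iota(i)=n+1-i$. Call $\xi\in\{F,V\}^n$ *symmetric* if $\xi_{\iota(i)}\ne\xi_i$ for all $i$. By [Oo], the Ekedahl–Oort strata correspond bijectively to the symmetric words. The stratum $S_\xi$ consists of the abelian varieties $A$ with $M(A[p])\cong M(\xi)$, and its final sequence is the function $\psi$ of §2.2. The score $K_u(\psi)$ of the introduction is $K_u(0)$.

Let $W\subset S_n$ be the centralizer of $\iota$. This is the Weyl group of type $C_g$, and its Bruhat order is the restriction of that of $S_n$ [BB, §8.1]. Let $W_I\subset W$ be the stabilizer of $[1,g]$. Let $\varpi\in W$ exchange $i$ and $i+g$ for $1\le i\le g$. Define $w_\xi\in W$ by $w_\xi(Q_j)=j$ and $w_\xi(P_j)=g+j$. The map $\xi\mapsto w_\xi$ is the parametrization of strata by minimal coset representatives [Mo].

**Theorem 6.1** ([We]; see also [PWZ, Theorem 6.2], [VW]). *We have $S_{\xi'}\subset\overline{S_\xi}$ if and only if $x\,w_{\xi'}\,\varpi x^{-1}\varpi\le w_\xi$ for some $x\in W_I$.*

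*Proof of Theorem 0.1.* The dimension of the fibres of the group scheme $\underline{\mathrm{Hom}}(A[p],H)$ is upper semicontinuous. This gives (1)$\Rightarrow$(2). Taking $M(H)=Y_u$ gives (2)$\Rightarrow$(3), by Lemma 2.4.

Assume (3). By Lemma 2.5, condition (5.4) holds. The iteration of §5.2 therefore reaches a compatible permutation $y$. We show that each $y_r$ lies in $W$.

A permutation $z$ commutes with $\iota$ if and only if
$$\delta_z(n-a,n-b)=\delta_z^*(a,b)\quad\text{for all }a,b.\tag{6.1}$$
For a symmetric word, $\psi(n-a)=n-\chi(a)$ and $\chi(n-a)=n-\psi(a)$. If $z$ is in range and satisfies (6.1), then (5.2) gives
$$\delta_{z^+}(n-a,n-b)=\max\Bigl(\delta^*_z(\psi(a),\psi'(b)),\ \ b-a+\delta_z(\chi(a),\chi'(b))\Bigr)=\delta^*_{z^+}(a,b).$$
As $y_0=1$, we conclude that $y\in W$. Since $y$ is in range, it lies in $W_I$.

The arrows of $M(\xi')$ are $i\to\varpi w_{\xi'}(i)$. The permutations in the proof of Proposition 3.1 are therefore $w=w_\xi$ and $v=\varpi y\varpi\,w_{\xi'}\,y^{-1}$. We proved there that $v\le w$. Theorem 6.1, with $x=\varpi y\varpi$, gives (1).

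The bound on the number of operations was established in §5.2. ∎

## 7. Other reductive groups

Let $(W,S)$ be a Coxeter system. Let $I,J\subset S$, with $W_I$ finite, and let $\varphi:W_I\to W_J$ be an isomorphism with $\varphi(I)=J$. Write ${}^IW$ for the set of minimal representatives of $W_I\backslash W$. For $w,w'\in{}^IW$, put
$$w'\preceq w\iff x\,w'\varphi(x)^{-1}\le w\ \text{ for some }x\in W_I .$$

For the Coxeter datum of an algebraic zip datum, this is the closure order on zip strata [PWZ, Theorem 6.2]. It thus governs the Ekedahl–Oort strata of Shimura varieties of PEL and Hodge type [VW], [Zh]. Rank numbers are no longer available, but the iteration survives.

The next lemma is known; see [He2].

**Lemma 7.1.** *For $w,z\in W$, the set $\{v^{-1}z:v\le w\}$ has a least element $\mu_w(z)$. The map $\mu_w$ preserves the Bruhat order.*

*Proof.* For $s\in S$, put $\mu_s(z)=\min(z,sz)$. This map preserves the order, by the lifting property. Let $w=s_1\cdots s_l$ be reduced. The elements $v\le w$ are the products of subwords of this expression. Hence $\mu_{s_l}\cdots\mu_{s_1}(z)$ belongs to the given set. By induction on $l$, it lies below every member of the set. ∎

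Put $x_0=1$. If $x_r$ is defined and $\mu_w(x_rw')\in W_J$, put
$$x_{r+1}=\varphi^{-1}\bigl(\mu_w(x_rw')\bigr).$$
Let $N$ be the length of the longest element of $W_I$.

**Theorem 7.2.** *We have $w'\preceq w$ if and only if $x_0,\dots,x_{N+1}$ are all defined. In this case $x_{N+1}$ is the least $x\in W_I$, for the Bruhat order, such that $xw'\varphi(x)^{-1}\le w$.*

*Proof.* Since $w'\in{}^IW$, the map $x\mapsto xw'$ preserves the Bruhat order on $W_I$. Hence the sequence $(x_r)$ is weakly increasing as long as it is defined.

Suppose that $v=xw'\varphi(x)^{-1}\le w$. If $x_r\le x$, then
$$\mu_w(x_rw')\le\mu_w(xw')\le v^{-1}xw'=\varphi(x).$$
Every element below $\varphi(x)$ lies in $W_J$. So $x_{r+1}$ is defined and $x_{r+1}\le x$.

Conversely, suppose that $x_0,\dots,x_{N+1}$ are defined. Two consecutive terms must agree, and the sequence is constant from then on. Its last term $x$ satisfies $\varphi(x)=v^{-1}xw'$ for some $v\le w$. Thus $xw'\varphi(x)^{-1}\le w$. ∎

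There are at most $N+1$ rounds, and each evaluation of $\mu_w$ takes $\ell(w)$ comparisons. For finite Weyl groups, the running time is polynomial in the rank.
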